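\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\n{\mathfrak{n}}
\newcommand\bb{\mathfrak{b}}
\newcommand\zz{\mathfrak{z}}
\newcommand\GG{\mathcal{G}}
\newcommand\BB{\mathcal{B}}
\newcommand\NN{\mathcal{N}}
\newcommand\MM{\mathcal{M}}
\newcommand\Comp{\mathbb{C}}
\newcommand\tv{\mathbf{t}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[$\tau$-functions of the full Kostant--Toda hierarchy]{Explicit $\tau$-functions and rational solutions of the full Kostant--Toda hierarchy on every simple Lie algebra}
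\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kodama and Okada expressed the polynomial $\tau$-functions of the full Kostant--Toda hierarchy of type $D$ through extended Schur's $Q$-functions. We give closed formulas for all $\tau$-functions of the hierarchy on every simple Lie algebra, for every spectrum and every initial value. They are built from divided differences of one exponential function. These are combined by Wronskians and, in types $F_4$, $E_6$, $E_7$ and $E_8$, by explicit quadratic and cubic differential expressions. We also determine all rational solutions, including the families whose Lax matrix is not nilpotent. In type $D$ we obtain a Pfaffian formula whose value at zero spectrum is the theorem of Kodama and Okada, with its constants determined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

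Throughout, $\g=\overline{\n}\oplus\h\oplus\n$ is a complex simple Lie algebra of rank $n$, with Borel subalgebras $\bb=\h\oplus\n$ and $\overline{\bb}=\h\oplus\overline{\n}$, positive roots $\Sigma^+$ and Weyl group $W$. The simple roots $\alpha_i$ and the fundamental weights $\varpi_i$ are numbered as in \cite{Bou}. We fix a Chevalley basis, write $H_\alpha$ for the coroot of $\alpha$, and put
\[
e_i=X_{\alpha_i},\qquad f_i=X_{-\alpha_i},\qquad H_i=H_{\alpha_i},\qquad \Lambda=e_1+\dots+e_n .
\]
Let $\GG$ be the simply connected group of $\g$, and let $\BB$, $\NN$, $\overline{\NN}$ be its subgroups with Lie algebras $\bb$, $\n$, $\overline{\n}$. Let $I_1,\dots,I_n$ be homogeneous generators of $\Comp[\g]^\GG$, of degrees $m_k+1$. Gradients are taken with respect to a nondegenerate invariant form, and $\nabla I_1(X)=X$.

The \emph{full Kostant--Toda (f-KT) hierarchy} is the system
\begin{equation}\label{eq:fKT}
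\frac{\partial L}{\partial t_k}=\bigl[(\nabla I_k(L))^{\ge0},L\bigr],
\qquad
L=\Lambda+\sum_{i=1}^n a_i(\tv)H_i+\sum_{\alpha\in\Sigma^+}b_\alpha(\tv)X_{-\alpha},
\end{equation}
where $\tv=(t_1,\dots,t_n)$ and ${}^{\ge0}$ is the projection onto $\bb$ along $\overline{\n}$.

The tridiagonal case was integrated by Kostant \cite{Kos79} and by Goodman and Wallach \cite{GW}, and the full lattice was introduced by Ercolani, Flaschka and Singer \cite{EFS}. A solution is determined by $n$ matrix coefficients $\tau_1,\dots,\tau_n$ of the fundamental representations. Xie \cite{Xie} showed that the meromorphic solutions with a given spectrum are parametrized by the flag variety.

These matrix coefficients have been evaluated one type at a time. Kodama and Okada \cite{KO} treated type $D_n$ with nilpotent Lax matrix. Their main theorem \cite[Theorem~5.1]{KO} identifies the half-spin $\tau$-functions, up to constants, with extended Schur's $Q$-functions. Kodama and Xie \cite{KX} treated types $A$, $B$ and $G$. Both papers use a matrix realization and Schur functions. We know of no such formulas for $F_4$, $E_6$, $E_7$ or $E_8$.

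Our goal is to remove the restrictions on the type and on the spectrum. Section~\ref{sec:tau} describes how the Weyl group acts on $\tau$-functions through the spectrum. Section~\ref{sec:main} contains the main results, Theorems~\ref{thm:basic} and~\ref{thm:all}. Together they give every $\tau_k$, for every $\g$ and every initial value, with no undetermined constants and with no roots or quotients of $\tau$-functions. In Section~\ref{sec:rational} we find all rational solutions (Theorem~\ref{thm:rational}). The lists in \cite{KO,KX} consist of those with nilpotent Lax matrix; we show that there are nonconstant ones for every nonregular spectrum. In Section~\ref{sec:D} we return to type $D$ and deform the extended $Q$-functions to an arbitrary spectrum (Theorem~\ref{thm:D}).

Several ingredients are known. The minuscule half of Theorem~\ref{thm:basic} is a reformulation of the equivariant geometric Satake correspondence \cite{Gin,YZ}; see \cite{GM,AN} for minuscule weights and \cite{LS} for type $A$. For that half we claim only a short direct proof. The function $F$ in the other half is modelled on the affine divided difference operator used for Schubert classes of the affine Grassmannian. The conjugation behind Proposition~\ref{prop:reflection} is standard (compare \cite{BKK}), and so are Wronskian formulas for Toda systems of classical type (see \cite{GS}). To our knowledge, the resulting formulas for all nodes of $F_4$ and $E_n$, the classification of the rational solutions, and the deformation of the Pfaffian flow in type $D$ are new.

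\section{The $\tau$-functions and the Weyl group}\label{sec:tau}

In this section we regard the $\tau$-functions as functions of the spectrum as well as of the times.

\subsection{Parametrization of the solutions}

For $X\in\g$ and $x\in\h$ put
\[
\Theta(X;\tv)=\sum_{k=1}^n t_k\nabla I_k(X),
\qquad
U=U(x;\tv)=\exp\Theta(\Lambda+x;\tv).
\]
We have $\Theta(\Ad(g)X;\tv)=\Ad(g)\Theta(X;\tv)$, and $\Theta(X;\tv)$ commutes with $X$ \cite[Lemma~2.2]{KO}. In particular $\Theta(x;\tv)\in\h$.

Let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$. Let $\xi_\lambda$ be the linear form with $\xi_\lambda(v_\lambda)=1$ that vanishes on the other weight spaces; it is $\overline{\NN}$-invariant. Define entire functions of $(x,\tv)$ by
\[
\psi_\lambda(u)=\xi_\lambda(Uu)\quad(u\in V(\lambda)),
\qquad
\tau_\lambda(g)=\psi_\lambda(gv_\lambda)\quad(g\in\GG),
\]
and write $\tau_k=\tau_{\varpi_k}$. Then $\tau_{\lambda+\mu}=\tau_\lambda\tau_\mu$. At $x=0$, the function $\psi_{\varpi_k}(u)$ is the function $\tau_k(\Lambda;\tv;u)$ of \cite{KO}. With $D=\partial/\partial t_1$ we have
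\begin{equation}\label{eq:D}
D\psi_\lambda(u)=\xi_\lambda\bigl((\Lambda+x)Uu\bigr)=\psi_\lambda\bigl((\Lambda+x)u\bigr).
\end{equation}

Two elements of $\Lambda+\overline{\bb}$ with the same invariants are $\overline{\NN}$-conjugate \cite[Proposition~2.3.2]{Kos79}. So every initial value has the form $L(0)=\Ad(g^{-1})(\Lambda+x)$ with $g\in\overline{\NN}$. Here $x\in\h$, the \emph{spectrum}, may be chosen freely within one $W$-orbit. By \cite[Propositions~3.5 and~3.7]{KO}, the solution is
\begin{equation}\label{eq:a}
a_i=D\log\tau_i(g),
\end{equation}
and each $b_\alpha$ is a polynomial in the $a_i$ and their $t_1$-derivatives.

For a weight $\mu$ put
\[
E_\mu=\exp\mu\bigl(\Theta(x;\tv)\bigr).
\]
The Weyl group acts on functions by $(w\phi)(x)=\phi(w^{-1}x)$. Thus $wE_\mu=E_{w\mu}$, and $DE_\mu=\mu(x)E_\mu$. We use the representatives $\dot w\in\GG$ obtained by multiplying the elements $\dot s_i=\exp(-e_i)\exp(f_i)\exp(-e_i)$ along reduced words.

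\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(1)] If $X\in x+\n$, then $\Theta(X;\tv)\in\Theta(x;\tv)+\n$. Hence $\psi_\lambda(v_\lambda)=E_\lambda$. For regular $x$, each $\psi_\lambda(u)$ is a linear combination of the $E_\mu$, with $\mu$ a weight of $V(\lambda)$ and with coefficients independent of $\tv$.
\item[(2)] For any $x$, $g$ and $\lambda$, the function $\tau_\lambda(g)$ does not vanish identically on the $t_1$-axis.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For regular $x$ we have $X=\Ad(p)x$ with $p\in\NN$, and the claims follow from the equivariance of $\Theta$. The first claim extends to all $x$ by continuity.

(2) Let $A$ be the Zariski closure of $\exp(\Comp(\Lambda+x))$, a connected commutative group. Suppose that $\tau_\lambda(g)$ vanishes on the axis. Then $\xi_\lambda(g'v_\lambda)=0$ for all $g'\BB$ in the closure of $Ag\BB/\BB$. By Borel's fixed point theorem, this closure contains an $A$-fixed point $g'\dot w\BB$ with $g'\in\overline{\NN}$. Hence $\Ad(g')^{-1}(\Lambda+x)\in\Ad(\dot w)\bb$. The left side lies in $\Lambda+\overline{\bb}$, so $w^{-1}\alpha_i>0$ for all $i$, and $w=1$. But $\xi_\lambda(g'v_\lambda)=1$, a contradiction.
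\end{proof}

By (2), for any $g\in\GG$ there is $\tv_*$ with $U(x;\tv_*)g\in\overline{\NN}\BB$. Therefore \eqref{eq:a} defines a meromorphic solution $L_{x,g}$ for every $g\in\GG$. It depends only on $g\BB$, and for fixed $x$ this is the parametrization by $\GG/\BB$ found in \cite{Xie}.

\subsection{Divided differences}

Let $\partial_i=\alpha_i^{-1}(1-s_i)$, acting on functions of $x$. These operators preserve entire functions and satisfy the braid relations. So $\partial_w=\partial_{i_1}\cdots\partial_{i_l}$ is well defined by any reduced word for $w$. Put $y_i(c)=\exp(cf_i)$.

\begin{proposition}\label{prop:reflection}
For every $\lambda$ and $u\in V(\lambda)$,
\[
s_i\psi_\lambda(u)=\psi_\lambda\bigl(y_i(-\alpha_i(x))u\bigr).
\]
In particular, if $f_i^2u=0$, then $\psi_\lambda(f_iu)=\partial_i\psi_\lambda(u)$.
\end{proposition}

\begin{proof}
We have
\[
\Ad(y_i(c))(\Lambda+x)=\Lambda+x-cH_i+c\,(\alpha_i(x)-c)f_i,
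\]
which equals $\Lambda+s_ix$ for $c=\alpha_i(x)$. For this $c$ we get $U(s_ix;\tv)=y_i(c)U(x;\tv)y_i(-c)$. Now use $\xi_\lambda\circ y_i(c)=\xi_\lambda$.
\end{proof}

\section{Explicit formulas for the $\tau$-functions}\label{sec:main}

In this section we first evaluate $\psi_\varpi$ on a basis of a small representation $V(\varpi)$. We then express the other $\tau$-functions through these values.

\subsection{The minuscule and quasi-minuscule nodes}

For $\mu\in W\varpi$, let $w_\mu$ be the shortest element with $w_\mu\varpi=\mu$, and put $v_\mu=\dot w_\mu v_\varpi$. We recall the standard properties of these extremal vectors. If $m=\mu(H_i)\ge0$, then
\begin{equation}\label{eq:extremal}
e_iv_\mu=0,\qquad f_i^{m+1}v_\mu=0,\qquad \frac{f_i^m}{m!}v_\mu=v_{s_i\mu},\qquad \frac{e_i^m}{m!}v_{s_i\mu}=v_\mu .
\end{equation}
If $m>0$, then $w_{s_i\mu}=s_iw_\mu$ is longer than $w_\mu$.

When $\varpi$ is minuscule, the $v_\mu$ form a basis of $V(\varpi)$. Now let $\theta$ be the highest short root; in types $ADE$ all roots count as short. The nonzero weights of $V(\theta)$ are the short roots, each of multiplicity one. The map
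\[
\Lambda:V(\theta)_0\longrightarrow\bigoplus_{\alpha_i\text{ short}}\Comp v_{\alpha_i}
\]
is surjective by the representation theory of the principal $\mathfrak{sl}_2$. It is bijective because $V(\theta)_0$ is spanned by the $f_iv_{\alpha_i}$. We define a basis $\{v_{0,i}\}$ of $V(\theta)_0$ by $\Lambda v_{0,i}=v_{\alpha_i}$. Finally, put
\[
F=\frac{E_\theta-1}{\theta(x)} .
\]
This function is entire, since $s_\theta x=x$ implies $\theta(\Theta(x;\tv))=0$.

\begin{theorem}\label{thm:basic}
The following formulas hold for all $x\in\h$.
\begin{enumerate}
\item[(1)] If $\varpi$ is minuscule, then $\psi_\varpi(v_\mu)=\partial_{w_\mu}E_\varpi$, and
\begin{equation}\label{eq:product}
\tau_\varpi\bigl(y_{i_1}(c_1)\cdots y_{i_l}(c_l)\bigr)=(1+c_1\partial_{i_1})\cdots(1+c_l\partial_{i_l})E_\varpi .
\end{equation}
\item[(2)] For short roots $\beta$ and short simple roots $\alpha_i$,
\[
\psi_\theta(v_\beta)=\begin{cases}\partial_{w_\beta}E_\theta&(\beta>0),\\ \partial_{w_\beta}F&(\beta<0),\end{cases}
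\qquad
\psi_\theta(v_{0,i})=\partial_{w_{\alpha_i}}F .
\]
\end{enumerate}
\end{theorem}

The $y_i(c)$ generate $\overline{\NN}$, so \eqref{eq:product} covers every initial value. The polynomial $\tau$-functions are obtained at $x=0$. Let $p_k(x)=\varpi(\nabla I_k(x))$, a homogeneous polynomial of degree $m_k$, where $\varpi=\theta$ in case (2). In multi-index notation,
\begin{equation}\label{eq:nilpotent}
\partial_wE_\varpi\big|_{x=0}=\sum_{\sum m_k\nu_k=\ell(w)}\partial_w(p^\nu)\frac{\tv^\nu}{\nu!},
\qquad
\partial_wF\big|_{x=0}=\sum_{\sum m_k\nu_k=\ell(w)+1}\partial_w\Bigl(\frac{p^\nu}{\theta}\Bigr)\frac{\tv^\nu}{\nu!}.
\end{equation}
The coefficients are numbers, computed in the polynomial ring $\Comp[\h]$.

\subsection{The remaining nodes}

Theorem~\ref{thm:basic}(1) gives all $\tau_k$ in type $A$, and the spin $\tau$-functions in types $B$ and $D$. For the other nodes we choose a weight $\varpi$ and a chain of nodes $j_1,j_2,\dots$ as in the following table.
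\[
\begin{array}{c|c|c|c|c}
\text{type}&\varpi&j_1,j_2,\dots&K&k^*\\ \hline
B_n&\varpi_1=\theta&1,2,\dots,n-1&n-1&k\\
C_n&\varpi_1&1,2,\dots,n-1&n&k\\
D_n&\varpi_1&1,2,\dots,n-1&n-2&k\\
G_2&\varpi_1=\theta&1&2&k\\
F_4&\varpi_4=\theta&4,3&3&5-k\\
E_6,\ E_7&\varpi_n&n,n-1,\dots,4,3,1&n-3&n+1-k\\
E_8&\varpi_8=\theta&8,7,\dots,4,3,1&5&9-k
\end{array}
\]
In each row $\varpi$ is minuscule or equal to $\theta$. Put $\mu_1=\varpi$ and $\mu_{a+1}=\mu_a-\alpha_{j_a}$. For $g\in\GG$ and $\mu\in W\varpi$ put
\[
\Phi_\mu=\psi_\varpi(gv_\mu),\qquad \Phi_\mu^{(d)}=D^d\Phi_\mu .
\]
Each $\Phi_\mu$ is a linear combination of the functions of Theorem~\ref{thm:basic}, whose coefficients are the matrix entries of $g$. For $g=\dot w$ it is $\pm\psi_\varpi(v_{w\mu})$. We write $\Wr(\phi_1,\dots,\phi_k)=\det(D^{a-1}\phi_b)_{1\le a,b\le k}$.

\begin{theorem}\label{thm:all}
The following formulas hold for all $x\in\h$ and $g\in\GG$.
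\begin{enumerate}
\item[(1)] For $1\le k\le K$, we have $\tau_{k^*}(g)=\Wr(\Phi_{\mu_1},\dots,\Phi_{\mu_k})$.
\item[(2)] In types $F_4$ and $E_n$, let $W'$ be generated by $s_2,\dots,s_n$. Put $(N,C)=(5,1)$ for $F_4$ and $(N,C)=(2n-4,2)$ for $E_n$. Then
\[
\tau_1(g)=\frac1C\sum_{\mu\in W'\varpi}(-1)^{\height(\varpi-\mu)}\,\Phi_\mu\,\Phi^{(N)}_{\varpi_1-\mu}.
\]
\item[(3)] In type $E_n$,
\[
\tau_2(g)=\sum_{1\le a<b\le n}(-1)^{a+b+1}\,\Phi^{(n-2)}_{\varpi_2-\mu_a-\mu_b}\,
\Wr\bigl(\Phi^{(n-2)}_{\mu_a},\Phi^{(n-2)}_{\mu_b}\bigr).
\]
\item[(4)] In type $E_n$, we have $\tau_3(g)=\Wr\bigl(\tau_1(g),\tau_1(g\dot s_1)\bigr)$.
\end{enumerate}
\end{theorem}

Every node of every Dynkin diagram is covered by Theorem~\ref{thm:basic} or Theorem~\ref{thm:all}.

\subsection{Proof of Theorem~\ref{thm:basic}}

(1) On a minuscule module $f_i^2=0$ and $y_i(c)=1+cf_i$. Both formulas follow by induction from Proposition~\ref{prop:reflection}, starting from $\psi_\varpi(v_\varpi)=E_\varpi$.

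(2) Write $\psi=\psi_\theta$. For a short root $\beta\ne\theta$, choose $i$ with $\beta(H_i)<0$. Unless $\beta=-\alpha_i$, we have $\beta(H_i)=-1$, and $\gamma=s_i\beta$ is a root of the same sign as $\beta$. In that case \eqref{eq:extremal} and Proposition~\ref{prop:reflection} give
\begin{equation}\label{eq:step}
\psi(v_\beta)=\partial_i\psi(v_\gamma),\qquad \partial_{w_\beta}=\partial_i\partial_{w_\gamma}.
\end{equation}
This proves the formula for $\beta>0$ by induction.

Next let $\delta=\psi(v_{0,i})-\partial_{w_{\alpha_i}}F$. By \eqref{eq:D} we have $D\psi(v_{0,i})=\psi(v_{\alpha_i})$. Also $DF=E_\theta$, so $D\delta=0$. For regular $x$, the function $\delta$ is a linear combination of $1$ and the $E_\beta$ with coefficients independent of $\tv$. Since $DE_\beta=\beta(x)E_\beta$ and $\beta(x)\neq0$, it is constant in $\tv$. It vanishes at $\tv=0$, so $\delta=0$ for regular $x$, and hence for all $x$.

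Finally, $v_{0,i}-\frac12f_iv_{\alpha_i}$ has weight zero and is killed by $e_i$, so it is killed by $f_i$. Thus $f_iv_{0,i}=v_{-\alpha_i}$ and $f_i^2v_{0,i}=0$. Proposition~\ref{prop:reflection} gives
\[
\psi(v_{-\alpha_i})=\partial_i\partial_{w_{\alpha_i}}F=\partial_{w_{-\alpha_i}}F .
\]
The other negative roots follow from \eqref{eq:step} by induction. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

The next lemma turns a highest weight vector in a tensor power into a formula for a $\tau$-function that involves only $t_1$-derivatives.

\begin{lemma}\label{lem:tensor}
Let $\varpi$ be any dominant weight, and write $\xi=\xi_\varpi$. Let
\[
\omega=\sum_r\omega_{r,1}\otimes\dots\otimes\omega_{r,k}\in V(\varpi)^{\otimes k}
\]
be a highest weight vector of weight $\lambda$. Let $d_1,\dots,d_k\ge0$ be integers with sum $\height(k\varpi-\lambda)$. Then
\[
\sum_r\prod_{a=1}^kD^{d_a}\psi_\varpi(g\,\omega_{r,a})=C\,\tau_\lambda(g),
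\qquad
C=(\xi\Lambda^{d_1}\otimes\dots\otimes\xi\Lambda^{d_k})(\omega).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the left side is $\Omega(Ug\omega)$, where $\Omega=\bigotimes_a\xi(\Lambda+x)^{d_a}$. Say that a vector of weight $\mu$ in $V(\varpi)$ has \emph{depth} $\height(\varpi-\mu)$, and add depths in tensor products. The form $\xi(\Lambda+x)^d$ vanishes in depth greater than $d$ and agrees with $\xi\Lambda^d$ in depth $d$. So $\Omega$ vanishes in depth greater than $\sum d_a$, and $\Omega(\omega)=C$.

The vector $\omega$ generates a copy of $V(\lambda)$, all of whose other weights are deeper than $\lambda$. Hence $\Omega$ restricts to $C\xi_\lambda$ on this copy.
\end{proof}

We now construct the required vectors $\omega$. Wedge products denote alternating sums of tensors, without normalizing factors.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(1) The nodes $j_1,j_2,\dots$ form a diagram of type $A$. The vectors $u_a=v_{\mu_a}$ span the standard module of the corresponding subalgebra, and the remaining $e_i$ kill them. Hence $\Lambda u_{a+1}=u_a$, and $u_1\wedge\dots\wedge u_k$ is a highest weight vector. Its weight is
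\[
k\varpi-\sum_{a<k}(k-a)\alpha_{j_a},
\]
which by the Cartan matrix equals $\varpi_{k^*}$ for $k\le K$. Apply Lemma~\ref{lem:tensor} with $d_a=a-1$. The constant is $1$.

(2) The nodes $2,\dots,n$ form a diagram of type $C_3$ for $F_4$, and of type $D_{n-1}$ for $E_n$. The $v_\mu$ with $\mu\in W'\varpi$ span the vector representation of the corresponding subalgebra, and $e_1$ kills them. The lowest of these weights is
\[
\varpi-(\alpha_2+2\alpha_3+2\alpha_4)
\quad\text{or}\quad
\varpi-(\alpha_2+\alpha_3+2\alpha_4+\dots+2\alpha_n),
\]
respectively. In both cases it equals $\varpi_1-\varpi$ and has depth $N$. Since $W'$ fixes $\varpi_1$, the map $\mu\mapsto\varpi_1-\mu$ preserves $W'\varpi$. Put
\[
\omega=\sum_{\mu\in W'\varpi}(-1)^{\height(\varpi-\mu)}v_\mu\otimes v_{\varpi_1-\mu}.
\]
Let $i\neq1$. In $e_i\omega$, the contribution of each $\mu$ with $\mu(H_i)=-1$ cancels that of $\mu+\alpha_i$, by \eqref{eq:extremal}. So $\omega$ is a highest weight vector of weight $\varpi_1$.

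Apply Lemma~\ref{lem:tensor} with $(d_1,d_2)=(0,N)$. The constant is $\xi(\Lambda^Nv_{\varpi_1-\varpi})$, the number of maximal chains in the weight diagram of the vector representation. This number is $1$ for $C_3$ and $2$ for $D_{n-1}$.

(3) Here $\mu_a=\varpi_{n+1-a}-\varpi_{n+2-a}$ for $a\le n-3$, with $\varpi_{n+1}=0$, and
\[
\mu_{n-2}=\varpi_2+\varpi_3-\varpi_4,\qquad
\mu_{n-1}=\varpi_1+\varpi_2-\varpi_3,\qquad
\mu_n=\varpi_2-\varpi_1 .
\]
In particular,
\begin{equation}\label{eq:alpha2}
\alpha_2=\mu_{n-2}+\mu_{n-1}+\mu_n-\varpi_2 .
\end{equation}
Put $\nu_{ab}=\varpi_2-\mu_a-\mu_b$ for $a<b$. Then $\nu_{n-1,n}=s_2\mu_{n-2}$. The reflections $s_{j_c}$ fix $\varpi_2$ and generate all permutations of the $\mu_a$. So every $\nu_{ab}$ lies in $W\varpi$, and we may put $u_{ab}=v_{\nu_{ab}}$.

By \eqref{eq:extremal}, the operator $e_{j_c}$ replaces the index $c$ of $u_{ab}$ by $c+1$ if $c\in\{a,b\}$ and $c+1\notin\{a,b\}$. Otherwise it kills $u_{ab}$. It also sends $u_{c+1}$ to $u_c$ and kills the other $u_a$. Consequently all the $e_{j_c}$ kill
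\[
T=\sum_{a<b}(-1)^{a+b}(u_a\wedge u_b)\otimes u_{ab},
\qquad
T'=\sum_{a<b}(-1)^{a+b}u_{ab}\otimes(u_a\wedge u_b).
\]

The only remaining generator is $e_2$, and it kills every $u_a$. With $S=\{n-2,n-1,n\}$ we have $\nu_{ab}(H_2)=1-|\{a,b\}\cap S|$. By \eqref{eq:extremal} and \eqref{eq:alpha2}, $e_2u_{ab}=u_c$ if $\{a,b,c\}=S$, and $e_2u_{ab}=0$ if $\{a,b\}\not\subset S$. Therefore
\[
e_2T=e_2T'=-u_{n-2}\wedge u_{n-1}\wedge u_n .
\]
So $\omega=T-T'$ is a highest weight vector of weight $\varpi_2$.

The vectors $u_{n-1,n}$, $u_{n-1}$, $u_n$ have depths $n-2$, $n-2$, $n-1$. Apply Lemma~\ref{lem:tensor} with these three numbers as $(d_1,d_2,d_3)$. The tensor $T$ contributes nothing to either side, because it is alternating in the first two factors and $d_1=d_2$. The tensor $-T'$ gives the stated sum. Only $(a,b)=(n-1,n)$ contributes to the constant, and $\Lambda u_{n-1,n}=u_{n-2}$. Hence the constant is $1$.

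(4) Apply Lemma~\ref{lem:tensor} to $v_{\varpi_1}\wedge f_1v_{\varpi_1}\in V(\varpi_1)^{\otimes2}$ with $(d_1,d_2)=(0,1)$. Its weight is $2\varpi_1-\alpha_1=\varpi_3$, and $f_1v_{\varpi_1}=\dot s_1v_{\varpi_1}$.
\end{proof}

\begin{remark}
In types $F_4$ and $E_n$ one may take $I_k$ proportional to the trace of $X^{m_k+1}$ on $V(\varpi)$ \cite{Meh}. Then $p_k$ in \eqref{eq:nilpotent} is proportional to $\sum_{\mu\in W\varpi}(\varpi,\mu)\,\mu^{m_k}$. So no structure constants of $\g$ are needed to evaluate \eqref{eq:nilpotent}.
\end{remark}

\section{Rational solutions}\label{sec:rational}

A $\tau$-function that is an exponential times a polynomial gives a rational function in \eqref{eq:a}. So the Lax matrix of a rational solution need not be nilpotent. In this section we find all rational solutions.

Choose the spectrum $x$ in its $W$-orbit so that the roots vanishing on $x$ are those spanned by a set $\{\alpha_i:i\in J\}$ of simple roots. The centralizer $\MM$ of $x$ is then a standard Levi subgroup, with Weyl group $W_J$. Let $\zz\subset\h$ be the centre of its Lie algebra. Let $\mathcal R\subset\NN$ be the unipotent radical of the parabolic subgroup $\MM\BB$, and put $\Lambda_J=\sum_{i\in J}e_i$. Since $\ad(\Lambda_J+x)$ is invertible on the Lie algebra of $\mathcal R$, there is $p\in\mathcal R$ with
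\[
\Lambda+x=\Ad(p)(\Lambda_J+x).
\]

By Lemma~\ref{lem:basic}(1) and equivariance,
\[
\Theta(\Lambda_J+x;\tv)=\Theta(x;\tv)+Y(\tv),
\]
where $\Theta(x;\tv)\in\zz$ and $Y(\tv)\in\n$ commutes with $\zz$. The element $\Lambda_J+x$ is regular, so the gradients $\nabla I_k(\Lambda_J+x)$ span its centralizer \cite[Theorem~9]{Kos63}. Hence $\Theta(x;\tv)$ takes every value in $\zz$.

Writing $u_\chi$ for the component of $u$ of $\zz$-weight $\chi$, we obtain
\begin{equation}\label{eq:chi}
\psi_\lambda(u)=\sum_\chi e^{\chi(\Theta(x;\tv))}\,\xi_\lambda\bigl(p\,e^{Y(\tv)}(p^{-1}u)_\chi\bigr).
\end{equation}
This is a sum of distinct exponentials with polynomial coefficients, so its terms are determined by the function. Denote by $[\psi_\lambda(u)]_\mu$ the term with $\chi=\mu|_\zz$. If $u$ has $\zz$-weight $\chi=\mu|_\zz$, then $(p^{-1}u)_\chi=u$, and therefore
\begin{equation}\label{eq:term}
\psi_\lambda(pu)=[\psi_\lambda(u)]_\mu .
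\end{equation}

\begin{theorem}\label{thm:rational}
For $g\in\GG$, the following are equivalent.
\begin{enumerate}
\item[(i)] The solution $L_{x,g}$ is rational in $\tv$.
\item[(ii)] Its restriction to the $t_1$-axis is rational.
\item[(iii)] $g\BB=pm\dot w\BB$, where $m\in\MM$ and $w$ is the shortest element of $W_Jw$.
\end{enumerate}
Thus the rational solutions with spectrum $x$ form $|W|/|W_J|$ disjoint families, each parametrized by the flag variety of $\MM$. Their $\tau$-functions are
\[
\tau_k(pm\dot w)=[\tau_k(m\dot w)]_{w\varpi_k}.
\]
\end{theorem}

\begin{proof}
Assume (iii). The vector $m\dot wv_{\varpi_k}$ has $\zz$-weight $w\varpi_k|_\zz$, so \eqref{eq:term} gives the last formula. Each $\tau_k$ is then an exponential of a linear form times a polynomial, which proves (i). By Lemma~\ref{lem:basic}(2), the solution is holomorphic near almost every point of the $t_1$-axis, so (i) implies (ii).

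Assume (ii), and put $\rho=\sum_k\varpi_k$. Decompose $u=p^{-1}gv_\rho$ as $\sum_cu_c$ with $xu_c=cu_c$. On the $t_1$-axis,
\[
\tau_\rho(g)=\sum_c\psi_\rho(pu_c)=\sum_ce^{ct_1}\,\xi_\rho\bigl(p\,e^{t_1\Lambda_J}u_c\bigr).
\]
The logarithmic derivative $\sum_ka_k$ is rational, so this exponential polynomial has finitely many zeros. By Hadamard's factorization theorem, it has only one nonzero term.

Let $c$ be a vertex of the convex hull of $\{c':u_{c'}\neq0\}\subset\Comp$. For a suitable $\zeta\in\Comp$,
\[
u_c=\lim_{r\to+\infty}e^{-r\zeta c}\exp(r\zeta x)\,u .
\]
The orbit of the highest weight line is closed in projective space, so $u_c$ is a nonzero multiple of some $g'v_\rho$. By Lemma~\ref{lem:basic}(2), the term $\psi_\rho(pu_c)$ is nonzero on the axis. Hence the convex hull has just one vertex, and $u$ is an eigenvector of $x$.

The stabilizer of $\Comp v_\rho$ is $\BB$, so $\Ad(g^{-1}p)x\in\bb$. This element is semisimple and conjugate to $x$. It therefore equals $\Ad(b)w^{-1}x$ for some $b\in\BB$ and $w\in W$. Then $p^{-1}gb\dot w^{-1}\in\MM$, which gives (iii) after changing $w$ within $W_Jw$.

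Finally, the orbits $\MM\dot w\BB/\BB$ for distinct cosets $W_Jw$ are disjoint. For the shortest $w$, the stabilizer of $\dot w\BB$ in $\MM$ is $\MM\cap\BB$.
\end{proof}

For $x=0$ there is a single family, that of the polynomial $\tau$-functions. For regular $x$ we get the $|W|$ stationary solutions. In all cases the $\tau$-functions can be read off from Theorems~\ref{thm:basic} and~\ref{thm:all}. At a minuscule node the required term has a closed form.

\begin{proposition}\label{prop:rational}
Let $\varpi$ be minuscule, let $w$ be as in (iii), and put $\mu=w\varpi$. If $m=y_{i_1}(c_1)\cdots y_{i_l}(c_l)$ with all $i_a\in J$, then $\tau_\varpi(pm\dot w)$ is the value at $x$ of
\[
(1+c_1\partial_{i_1})\cdots(1+c_l\partial_{i_l})
\Biggl(E_\mu\prod_{\alpha\in\Sigma^+,\ \mu(H_\alpha)=-1}(-\alpha)^{-1}\Biggr).
\]
\end{proposition}

\begin{proof}
Expand $\partial_{w_\mu}$ along a reduced word. We get $\psi_\varpi(v_\mu)=\sum_\nu r_\nu E_\nu$, where $\nu\in W\varpi$, the difference $\nu-\mu$ is a sum of simple roots, and $r_\nu$ is a rational function on $\h$. Only the full word contributes to $r_\mu$, which is therefore the displayed product.

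We have $\mu(H_i)\ge0$ for $i\in J$. So $r_\mu$ is holomorphic near $x$. Moreover, a weight $\nu\neq\mu$ in the sum with $\nu|_\zz=\mu|_\zz$ would be longer than $\mu$, which is impossible. The $\partial_i$ with $i\in J$ preserve the grouping of terms by $\nu|_\zz$. By Proposition~\ref{prop:reflection}, the displayed function is thus the sum of those terms of $\psi_\varpi(mv_\mu)$ with $\nu|_\zz=\mu|_\zz$, at every regular point $x'$ near $x$.

It remains to let $x'\to x$. Choose $\tv^0$ so that $\Theta(x;\tv^0)$ separates the $\zz$-weights of $V(\varpi)$. Let $\Pi(x')$ be the spectral projector of $\Theta(\Lambda+x';\tv^0)$ for the eigenvalues near $\mu(\Theta(x;\tv^0))$. It is holomorphic in $x'$ near $x$. The function $\xi_\varpi(U(x';\tv)\Pi(x')mv_\mu)$ equals the above sum for regular $x'$, and it equals $[\psi_\varpi(mv_\mu)]_\mu$ at $x'=x$. Now apply \eqref{eq:term}.
\end{proof}

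\begin{remark}
Take $\g=\mathfrak{sl}_3$ and $x=\diag(x_1,x_1,x_3)$ with $\delta=x_3-x_1\neq0$. For $w=s_2$ and $m=y_1(c)$, the proposition gives, on the $t_1$-axis,
\[
\tau_1=(1+ct_1)\,e^{x_1t_1},
\qquad
\tau_2=\delta^{-1}\bigl(1+c(t_1-\delta^{-1})\bigr)\,e^{(x_1+x_3)t_1}.
\]
For $c\neq0$ this is a rational solution with two poles, and its Lax matrix is not nilpotent.
\end{remark}

\section{Extended Schur's $Q$-functions with arbitrary spectrum}\label{sec:D}

In this section we specialize Theorem~\ref{thm:basic} to $\g=\mathfrak{so}_{2n}$. As in \cite{KO}, the invariant form is $\tr(XY)$, and $\nabla I_k(X)=X^{2k-1}$ for $k<n$. The times are renamed $\tv'=(t_1,t_3,\dots,t_{2n-3})$ and $s$. For $x=\diag(x_1,\dots,x_n,-x_n,\dots,-x_1)$ we normalize the Pfaffian invariant by $I_n(x)=2(-1)^nx_1\cdots x_n$. The opposite sign would replace $s$ by $-s$.

We recall the functions of \cite{KO}. Let
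\[
q(u)=\sum_{i\ge0}q_iu^i=\exp\sum_{k=1}^{n-1}t_{2k-1}u^{2k-1}.
\]
For $i>j\ge0$, the function $Q_{(i,j)}$ is the coefficient of $u^iv^j$ in $\frac{u-v}{u+v}(q(u)q(v)-1)$. For a strict partition $\alpha$, with a part $0$ appended if its length is odd, $Q_\alpha=\Pf(Q_{(\alpha_a,\alpha_b)})$. For $\alpha_1\le n-1$, the extended function is
\[
\widehat Q_\alpha=
\begin{cases}
Q_\alpha+(-1)^ns\,Q_{(\alpha_2,\alpha_3,\dots)}&\text{if }\alpha_1=n-1,\\
Q_\alpha&\text{otherwise.}
\end{cases}
\]
It satisfies $\widehat Q_\alpha=\Pf(\widehat Q_{(\alpha_a,\alpha_b)})$ \cite[Proposition~5.2]{KO}.

Now put $z_i=-x_{n-i}$ for $0\le i\le n-1$, and
\[
\eta(u)=\sum_{k=1}^{n-1}t_{2k-1}u^{2k-1}+\frac{s\,z_0z_1\cdots z_{n-1}}{u},
\qquad
H(u,v)=\frac{u-v}{u+v}\bigl(e^{\eta(u)+\eta(v)}-1\bigr).
\]
Then $\ep_i(\Theta(x;\tv))=\eta(x_i)$. In other words, the Pfaffian time enters as a time of degree $-1$. In particular $E_{\varpi_n}=\exp(\frac12\sum_i\eta(x_i))$.

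Write $\phi[z_0,\dots,z_i]=\sum_{a\le i}\phi(z_a)\prod_{b\le i,\,b\neq a}(z_a-z_b)^{-1}$ for Newton's divided difference. Applying it in each variable, define a skew-symmetric matrix $M$ by
\[
M_{ij}=H[z_0,\dots,z_i;\,z_0,\dots,z_j]\qquad(0\le i,j\le n-1).
\]
The weights of $V(\varpi_n)$ are $\varpi_n-\sum_{i\in I}\ep_{n-i}$, where $I\subset\{0,\dots,n-1\}$ has even cardinality. Let $v_I$ be the corresponding extremal vector.

\begin{theorem}\label{thm:D}
The entries $M_{ij}$ extend to entire functions of $(x,\tv',s)$, and the following hold.
\begin{enumerate}
\item[(1)] For $I=\{i_1>\dots>i_m\}$, we have $\psi_{\varpi_n}(v_I)=E_{\varpi_n}\Pf(M_{i_ai_b})_{1\le a,b\le m}$.
\item[(2)] For $g\in\overline{\NN}$, let $A$ be the skew-symmetric matrix whose entry $A_{ij}$, $i>j$, is the coefficient of $v_{\{i,j\}}$ in $gv_{\varpi_n}$. Then
\[
\tau_n(g)=(-1)^{n(n-1)/2}E_{\varpi_n}\Pf\begin{pmatrix}M&1_n\\-1_n&-A\end{pmatrix}.
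\]
\item[(3)] At $x=0$ we have $\psi_{\varpi_n}(v_I)=\widehat Q_{(i_1,\dots,i_m)}(\tv',s)$.
\end{enumerate}
The formulas for $\varpi_{n-1}$ are obtained by the substitution $(x_n,s)\mapsto(-x_n,-s)$.
\end{theorem}

Part (3) is \cite[Theorem~5.1]{KO}. It shows that the constants there equal $1$ for our choice of representatives $\dot w$.

\begin{proof}
(1) We first treat $m=2$. Since $\alpha_n=-(z_0+z_1)$, Theorem~\ref{thm:basic} gives
\[
\psi_{\varpi_n}(v_{\{1,0\}})=\partial_nE_{\varpi_n}
=E_{\varpi_n}\frac{e^{\eta(z_0)+\eta(z_1)}-1}{z_0+z_1}=E_{\varpi_n}M_{10}.
\]
If $c\in I$ and $c+1\notin I$, where $c\le n-2$, then $f_{n-1-c}$ replaces $c$ by $c+1$ in $v_I$. We have $\alpha_{n-1-c}=z_c-z_{c+1}$, and $E_{\varpi_n}$ and $H$ are symmetric in the $z_i$. So $\partial_{n-1-c}$ turns $[z_0,\dots,z_c]$ into $[z_0,\dots,z_{c+1}]$, while the other divided difference is symmetric in $z_c,z_{c+1}$. By induction, $\psi_{\varpi_n}(v_{\{i,j\}})=E_{\varpi_n}M_{ij}$ for $i>j$. In particular $M_{ij}$ is entire.

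For general $m$, realize $V(\varpi_n)$ as the even part of the exterior algebra on $\phi_0,\dots,\phi_{n-1}$, with derivations $\phi_i^*$. The generators act by $f_{n-1-c}=\phi_{c+1}\phi_c^*$ and $f_n=\phi_1\phi_0$, so that $v_I=\phi_{i_1}\cdots\phi_{i_m}$. We factor $U\in\BB$ as an element of the Levi subgroup of type $A_{n-1}$ times an element of the abelian unipotent radical. This gives
\[
\xi_{\varpi_n}U=E_{\varpi_n}\,\xi_{\varpi_n}\exp\Bigl(\sum_{i>j}M_{ij}\phi_j^*\phi_i^*\Bigr),
\]
where the coefficients are identified by the case $m=2$. Expanding the exponential proves (1).

(2) In the same way $gv_{\varpi_n}=\exp(\sum_{i>j}A_{ij}\phi_i\phi_j)$. Hence
\[
\tau_n(g)=E_{\varpi_n}\sum_I\Pf(A_I)\Pf(M_I),
\]
where $A_I$ and $M_I$ are principal submatrices. The sum is the Laplace-type expansion of the stated signed Pfaffian; see \cite[Section~2]{Oka}.

(3) Let $M^0$ be the value of $M$ at $s=0$. For $s=0$ the function $H$ is entire. Its divided differences at $x=0$ are Taylor coefficients, so $M^0_{ij}=Q_{(i,j)}$ there.

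For general $s$, first let $z_{n-1}\to0$ with the other $z_i$ generic, and put $\pi=z_0\cdots z_{n-2}$. In the limit, $e^{\eta(z_i)}=q(z_i)$ for $i\le n-2$, and $e^{\eta(z_{n-1})}=e^{s\pi}$. Thus $M_{ij}=M^0_{ij}$ for $i,j\le n-2$. In $M_{n-1,j}$, the only value that depends on $s$ is $H(z_{n-1},v)=1-e^{s\pi}q(v)$, and it occurs with coefficient $(-1)^{n-1}/\pi$. Therefore
\[
M_{n-1,j}=M^0_{n-1,j}+(-1)^n\,\frac{e^{s\pi}-1}{\pi}\,q[z_0,\dots,z_j].
\]
Letting the remaining $z_i$ tend to $0$ gives $Q_{(n-1,j)}+(-1)^ns\,q_j$. Hence $M_{ij}=\widehat Q_{(i,j)}$ at $x=0$, and (3) follows from (1).

The last assertion follows from the diagram automorphism. It fixes $\Lambda$ and $I_1,\dots,I_{n-1}$, and it changes the signs of $x_n$ and $I_n$.
\end{proof}

\begin{remark}
At $s=0$, the Pfaffians in Theorem~\ref{thm:D}(1) are closely related to the dual factorial Schur functions of \cite{NN,BIS}. The term $(-1)^ns\,Q_{(\alpha_2,\alpha_3,\dots)}$ in $\widehat Q_\alpha$ is what remains of the pole of $\eta$ when the spectrum tends to zero.
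\end{remark}

\end{document}
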